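\documentclass[letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbf K}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\let\phi\varphi

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogeneous spaces via the Cartan model]{The cohomology rings of homogeneous spaces\\ via the singular Cartan model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57T15; secondary 55N91, 16E45}

\begin{abstract}
Let $K\subset G$ be compact connected Lie groups whose classifying spaces have polynomial cohomology over a commutative ring~$\kk$ containing~$1/2$. We give a short proof of Franz's theorem that $H^*(G/K)$ is isomorphic to $\Tor_{H^*(BG)}(\kk,H^*(BK))$ as a graded algebra, naturally in the pair~$(G,K)$. The proof applies the singular Cartan model to a two-sided torus action on~$G$. It needs no bar constructions, $A_\infty$-maps or higher cup products, and it does not use the Eilenberg--Moore theorem.
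\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with a closed connected subgroup~$K$. The description of $H^*(G/K)$ as a torsion product goes back to H.~Cartan~\cite{Cartan}, who obtained it for real coefficients, together with the ring structure. For other coefficients one requires $H^*(BG)$ and $H^*(BK)$ to be \emph{polynomial}, which will always mean polynomial on finitely many generators of positive even degree. After partial results of Borel~\cite{Borel} and Baum~\cite{Baum}, the additive statement was proved by Gugenheim--May~\cite{GM} and Munkholm~\cite{Munkholm}. The multiplicative and natural statement is the main theorem of~\cite{Franz}.

\begin{theorem}[Franz]\label{thm:main}
Let $\kk$ be a commutative ring containing $1/2$ over which $H^*(BG)$ and $H^*(BK)$ are polynomial. Then
\[
  H^*(G/K)\cong\Tor_{H^*(BG)}\bigl(\kk,H^*(BK)\bigr)
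\]
as graded $\kk$-algebras, by an isomorphism that is natural for all maps of pairs $(G,K)\to(G',K')$.
\end{theorem}

A map of pairs is a continuous homomorphism $G\to G'$ taking $K$ into~$K'$. In \cite[Thm.~1.3]{Franz} the ring $\kk$ is a principal ideal domain; a remark in Section~12 of that paper indicates how to remove this restriction.

Franz's proof compares two bar constructions. It relies on the homotopy Gerstenhaber formality of~$BT$ for a torus~$T$, on a strongly homotopy commutative structure constructed in a companion paper, and on a refinement of Munkholm's homotopies. Carlson, in work partly joint with Franz, extended this method to biquotients~\cite{CF}. He also reports in~\cite{Carlson} that the ring isomorphism is contained in Huebschmann's unpublished Habilitationsschrift of~1983, which we have not seen. Over prime fields, Horel~\cite{Horel} has derived multiplicative collapse results from obstruction theory for $E_2$-algebras, under additional hypotheses on the maps in cohomology.

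The purpose of this paper is to prove Theorem~\ref{thm:main} by elementary means. Suppose first that $K=T$ is a torus, and let $S\supset T$ be a maximal torus of~$G$. The equivariant cohomology of $G$ for the two-sided action of $S\times T$ is the quotient of the polynomial ring $R=H^*(BS\times BT)$ by a regular sequence~$(r_i)$. It is computed by the singular Cartan model, a dga that contains $R$ in its centre. Choosing elements $u_i$ with $du_i=r_i$ gives a quasi-isomorphism from the Koszul complex to this model. The only obstructions to its being multiplicative up to an $R$-linear homotopy are the classes $[u_iu_j+u_ju_i]$, and an automorphism of $G$ that inverts $S$ shows that each of them equals its own negative. Setting the variables of $H^*(BS)$ to zero yields the isomorphism for~$G/T$. Naturality comes from the uniqueness of such maps up to homotopy. The case of a general subgroup $K$ then follows by taking Weyl group invariants.

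Several ingredients are borrowed. The singular Cartan model with its product is due to Franz~\cite{Franz03}, following Goresky--Kottwitz--MacPherson~\cite{GKM}. The use of antisymmetrized loops and of inversion to kill an obstruction is adapted from the treatment of $\cup_2$-products in~\cite[Sec.~9.3]{Franz}. Lemma~\ref{lem:koszul} is a differential graded version of arguments for regular quotients of ring spectra, see \cite[Ch.~V]{EKMM} and~\cite[Secs.~3,~4]{Strickland}. Passing to a maximal torus of $K$ is Baum's idea~\cite{Baum}, and descent from a maximal torus with general coefficients was studied by Holm--Sjamaar~\cite{HS}. We prove what we need from these sources. Beyond standard algebraic topology, we only quote the facts about Lie groups listed in Section~\ref{sec:lie}.

\section{Preliminaries}

\subsection{Differential algebra}

Throughout, $\kk$ is a commutative ring containing~$1/2$. Cohomology and unadorned tensor products are taken over~$\kk$, and elements of graded modules are homogeneous.

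Let $R$ be a commutative $\kk$-algebra concentrated in even degrees. An \emph{$R$-dga} is a differential graded algebra $M$ with an algebra map from $R$ to its central cocycles. We write $\mu\colon M\otimes_RM\to M$ for the product. An \emph{h-morphism} between $R$-dgas is an $R$-linear chain map $f$ such that $f(1)=1$ and
\[
  f\,\mu\simeq\mu\,(f\otimes_Rf).
\]
Here and below, homotopies between $R$-linear maps are $R$-linear. An h-morphism induces an algebra map in cohomology. It remains an h-morphism if we compose it with morphisms of $R$-dgas, restrict scalars, or reduce modulo an ideal of~$R$.

\subsection{Koszul complexes}\label{sec:koszul}

The Koszul complex of elements $r_1,\dots,r_n\in R$ of positive degree is the commutative $R$-dga
\[
  \KK(R;r_1,\dots,r_n)=R\otimes\textstyle\bigwedge(x_1,\dots,x_n),\qquad dx_i=r_i.
\]
Given elements $u_i$ of an $R$-dga $M$ with $du_i=r_i$, we define an $R$-linear chain map
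\begin{equation}\label{eq:f}
  f\colon\KK(R;r_1,\dots,r_n)\to M,\qquad x_{i_1}\cdots x_{i_k}\mapsto u_{i_1}\cdots u_{i_k}\quad(i_1<\dots<i_k).
\end{equation}

\begin{lemma}\label{lem:koszul}
Write $\KK=\KK(R;r_1,\dots,r_n)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u_iu_j+u_ju_i$ is a coboundary for all $i$ and~$j$, then \eqref{eq:f} is an h-morphism.
\item If $H^{\mathrm{odd}}(M)=0$, then any two h-morphisms $\KK\to M$ are homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof tensor products are over~$R$. We have $\KK=\KK_1\otimes\dots\otimes\KK_n$ with $\KK_i=R\oplus Rx_i$. We use that homotopy is compatible with compositions and tensor products of chain maps.

(i) Let $f_i$ be the restriction of $f$ to~$\KK_i$. For $i\ne j$, the two chain maps $\KK_i\otimes\KK_j\to M$ sending $a\otimes b$ to $f_i(a)f_j(b)$ and to $(-1)^{|a||b|}f_j(b)f_i(a)$ agree on the basis elements $1\otimes1$, $x_i\otimes1$ and $1\otimes x_j$. On $x_i\otimes x_j$ they differ by $u_iu_j+u_ju_i=dw$, say. Sending $x_i\otimes x_j$ to $w$ and the other three basis elements to~$0$ is a homotopy between them. In the same way $\mu(f_i\otimes f_i)\simeq f_i\,\mu$, since $2u_i^2$ and hence $u_i^2$ is a coboundary.

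For $a=a_1\otimes\dots\otimes a_n$ and $b=b_1\otimes\dots\otimes b_n$ we have
\[
  \mu(f\otimes f)(a\otimes b)=f_1(a_1)\cdots f_n(a_n)\,f_1(b_1)\cdots f_n(b_n).
\]
For $i=1,\dots,n$ in turn, move $f_i(b_i)$ to the left, with the Koszul sign, until it follows $f_i(a_i)$, and replace these two factors by $f_i(a_ib_i)$. By the previous paragraph no step changes the homotopy class of the map $\KK\otimes\KK\to M$. The result is~$f\mu$.

(ii) By iterating its defining homotopy, we see that an h-morphism $g$ is homotopic to the map $a_1\otimes\dots\otimes a_n\mapsto g(a_1)\cdots g(a_n)$. It therefore suffices to compare two h-morphisms $g$ and $g'$ on each~$\KK_i$. The difference $g(x_i)-g'(x_i)$ is a cocycle of odd degree, hence equal to some~$dw$. Then $1\mapsto0$, $x_i\mapsto w$ is a homotopy.
\end{proof}

We recall how Koszul complexes compute torsion products. Let $A=\kk[y_1,\dots,y_n]$ be polynomial, and let $P$ and $Q$ be evenly graded commutative $A$-algebras with $Q$ free over~$\kk$. Put
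\[
  \KK_A(P,Q)=\KK(P\otimes Q;r_1,\dots,r_n),\qquad r_i=1\otimes y_i-y_i\otimes1.
\]
Since $A\otimes Q$ is the polynomial ring over $Q$ on the~$r_i$, the dga $\KK_A(A,Q)$ is an $A$-free resolution of~$Q$. Hence
\begin{equation}\label{eq:tor}
  H^*(\KK_A(P,Q))=\Tor_A(P,Q)
\end{equation}
as algebras. Consider a map of such triples $(A',P',Q')\to(A,P,Q)$. The image of $r'_i$ in $A\otimes A$ lies in the kernel of the multiplication, so that it can be written as $\sum_ja_{ij}r_j$. Setting $\alpha(x_i')=\sum_ja_{ij}x_j$ extends $P'\otimes Q'\to P\otimes Q$ to a dga map
\begin{equation}\label{eq:alpha}
  \alpha\colon\KK_{A'}(P',Q')\to\KK_A(P,Q).
\end{equation}
It comes from a map of resolutions and therefore induces the usual map on~$\Tor$.

\subsection{Lie groups}\label{sec:lie}

Let $G$ be a compact connected Lie group with maximal torus~$S$ and Weyl group~$W$. We need the following classical facts.

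\begin{enumerate}[label=(L\arabic*)]
\item Every torus in $G$ is conjugate to a subgroup of~$S$.
\item There is an automorphism of $G$ that restricts to $s\mapsto s^{-1}$ on~$S$. This is the Chevalley automorphism. It is given by the isomorphism theorem for compact connected groups, applied to the automorphism $-1$ of the root datum \cite[\S4]{Bourbaki}.
\item The classes of the Schubert varieties $X_w$, $w\in W$, form a basis of $H_*(G/S;\Z)$, with $[X_w]$ of degree~$2\ell(w)$. If $s$ is a simple reflection with $\ell(ws)<\ell(w)$, then $s_*[X_w]=-[X_w]$, see~\cite[\S3]{BGG}.
\end{enumerate}

The last identity holds because $X_w$ is a union of fibres of the $2$-sphere bundle $G/S\to G/G_s$ associated with~$s$, and right translation by $s$ is the antipodal map on each fibre. As $G$ is connected, it does not matter in homology whether $W$ acts on $G/S$ by right translation or by conjugation. For the same reason inner automorphisms act trivially on~$H^*(BG)$.

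\begin{lemma}\label{lem:LH}
Assume that $H^*(BG)$ is polynomial. Then $H^*(BS)\to H^*(G/S)$ is surjective, and any lift of a $\kk$-basis of $H^*(G/S)$ is a basis of $H^*(BS)$ over~$H^*(BG)$. For any $G$-space $X$ the canonical map
\[
  H^*(BS)\otimes_{H^*(BG)}H_G^*(X)\to H_S^*(X)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The Serre spectral sequence of $G/S\to BS\to BG$ is concentrated in even degrees by~(L3), which gives surjectivity. Apply the Leray--Hirsch theorem to this bundle and to its pull-back to $EG\times_GX$.
\end{proof}

\section{The singular Cartan model}

\subsection{Definition of the model}

We write $C(X)$ and $C^*(X)$ for normalized singular chains and cochains. Each torus $T$ is equipped with a decomposition $T=(S^1)^m$, and a product of tori carries the product decomposition. We set $R_T=\kk[t_1,\dots,t_m]$ with $|t_j|=2$.

The shuffle map makes $C(T)$ a graded commutative dga that acts on $C(X)$ for any $T$-space~$X$. Since the shuffle map is a map of coalgebras~\cite[\S17]{EM}, this action satisfies $\Delta(c*z)=\Delta c*\Delta z$ for the Alexander--Whitney diagonal. Let $\gamma_j$ be the standard loop at $1$ in the $j$-th circle, and let $\gamma_j^{-1}$ be its pointwise inverse. The cycle
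\[
  c_j=\tfrac12\bigl(\gamma_j-\gamma_j^{-1}\bigr)\in C_1(T)
\]
is homologous to~$\gamma_j$, changes sign under the inversion of~$T$, and satisfies $\Delta c_j=c_j\otimes1+1\otimes c_j$. Thus the transpose $\lambda_j$ of $z\mapsto c_j*z$ is a derivation of $C^*(X)$ of degree~$-1$. The $\lambda_j$ anticommute with $d$ and with each other, and they square to zero. Consequently
\[
  C_T(X)=R_T\otimes C^*(X),\qquad d=1\otimes d+\sum_jt_j\otimes\lambda_j,
\]
is an $R_T$-dga under the componentwise product. This is the \emph{singular Cartan model}. Two properties are immediate from the definition.

\begin{enumerate}[label=(C\arabic*)]
\item For an $(S\times T)$-space $X$, setting the variables of $R_S$ to zero turns $C_{S\times T}(X)$ into~$C_T(X)$.
\item Let $Y$ be an $(S\times T)$-space and $X$ a $T$-space. A map $Y\to X$ that is equivariant with respect to the projection $S\times T\to T$ induces a morphism of $R_T$-dgas $C_T(X)\to C_{S\times T}(Y)$. Indeed, $\lambda_j=0$ if the $j$-th circle acts trivially.
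\end{enumerate}

\begin{lemma}\label{lem:free}
For a principal $T$-bundle $X\to X/T$, the dga map $C^*(X/T)\to C_T(X)$ given by \textup{(C2)} is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter $C_T(X)$ by the degree in~$R_T$. This filtration is finite in each degree, and its spectral sequence starts with $R_T\otimes H^*(X)$ and the differential $\sum t_j\otimes\lambda_j$. For $X=T$ this is the Koszul resolution of $\kk$ over~$R_T$, so that the claim holds if the base is a point.

For a space $Z$ over $X/T$, let $X_Z$ be the pull-back bundle, and consider the natural map $H^*(Z)\to H^*(C_T(X_Z))$. Both sides take disjoint unions to products. Both take weak equivalences to isomorphisms and have Mayer--Vietoris sequences for open covers: on the right-hand side, the filtration reduces this to the same properties of singular cochains. The usual induction over skeleta, followed by the telescope argument, now extends the isomorphism from points to all CW~complexes over~$X/T$. Take $Z$ to be a CW~approximation of~$X/T$.
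\end{proof}

For any $T$-space $X$ we obtain quasi-isomorphisms of dgas
\[
  C_T(X)\to C_T(ET\times X)\leftarrow C^*(ET\times_TX).
\]
With $ET=(S^\infty)^m$, they are natural for the maps in~(C2). We use the case of a point to identify $R_T$ with $H^*(BT)$; this is compatible with projections of tori. Then $H^*(C_T(X))=H_T^*(X)$ as $R_T$-algebras.

\subsection{A parity argument}

We call a $T$-space $X$ \emph{good} if $R_T\to H_T^*(X)$ is surjective and if there is a continuous map $\sigma\colon X\to X$ with $\sigma(gx)=g^{-1}\sigma(x)$ for all $g\in T$ and $x\in X$. In particular, $H_T^{\mathrm{odd}}(X)=0$ in this case.

\begin{proposition}\label{prop:parity}
Let $X$ be a good $T$-space, and let $u,v\in C_T(X)$ be elements of odd degree with $du,dv\in R_T$. Then $uv+vu$ is a coboundary. Hence every map of the form~\eqref{eq:f} with $R=R_T$ and $M=C_T(X)$ is an h-morphism.
\end{proposition}

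\begin{proof}
Since $du$ and $dv$ are central, $uv+vu$ is a cocycle. Its class $\omega$ depends only on $du$ and~$dv$. Indeed, the odd cohomology vanishes, so that $du$ determines $u$ up to a coboundary~$dw$, and
\[
  (dw)\,v+v\,(dw)=d(wv-vw).
\]
The same applies to~$v$.

Because $c_j$ changes sign under inversion, we have $\sigma^*\lambda_j=-\lambda_j\sigma^*$. Together with $t_j\mapsto-t_j$, the map $\sigma^*$ therefore defines an endomorphism $\tau$ of the dga~$C_T(X)$. It acts by $(-1)^k$ on $R_T^{2k}$ and thus, by surjectivity, on~$H_T^{2k}(X)$.

Let $|du|=2a$ and $|dv|=2b$. Then $\tau u$ has the same differential as $(-1)^au$, and $\tau v$ the same as $(-1)^bv$. By the first paragraph, $\tau\omega=(-1)^{a+b}\omega$. On the other hand, $\omega$ has degree $2(a+b-1)$, so that $\tau\omega=-(-1)^{a+b}\omega$. We conclude that $\omega=0$. The last claim follows from Lemma~\ref{lem:koszul}\,(i).
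\end{proof}

\section{Quotients by tori}\label{sec:tori}

In this section $G$ is a compact connected Lie group such that $A=H^*(BG)$ is polynomial, and $T\subset G$ is a torus.

\subsection{The isomorphism}\label{sec:iso}

Choose generators $y_1,\dots,y_n$ of~$A$, a maximal torus $S\supset T$ of~$G$, and circle decompositions of $S$ and~$T$. The two decompositions need not be related. Let $L=S\times T$ act on $G$ by
\[
  (s,t)\cdot g=s\,g\,t^{-1},
\]
and put $R=R_L=R_S\otimes R_T$ and $\KK=\KK_A(R_S,R_T)$. Lemma~\ref{lem:LH} for $X=G/T$ gives
\begin{equation}\label{eq:HLG}
  H_L^*(G)=H_S^*(G/T)=R_S\otimes_AR_T=R/(r_1,\dots,r_n).
\end{equation}
Together with the automorphism from~(L2), this shows that $G$ is a good $L$-space. Choose $u_i\in C_L(G)$ with $du_i=r_i$. By Proposition~\ref{prop:parity}, formula~\eqref{eq:f} defines an h-morphism
\[
  f\colon\KK\to C_L(G).
\]
Setting the variables of $R_S$ to zero, we get an h-morphism
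\[
  \bar f\colon\bar\KK=\KK_A(\kk,R_T)\to C_T(G).
\]
In view of \eqref{eq:tor} and Lemma~\ref{lem:free}, it induces a map of graded algebras
\[
  \Theta=\Theta_{G,T}\colon\Tor_A\bigl(\kk,H^*(BT)\bigr)\to H^*(G/T).
\]

\begin{proposition}\label{prop:iso}
The map $\Theta$ is an isomorphism.
\end{proposition}

\begin{proof}
As $R_S$ is free over~$A$, we have $H^*(\KK)=\Tor_A(R_S,R_T)=R/(r_1,\dots,r_n)$. The map $H^*(f)$ is $R$-linear and preserves~$1$, so it is an isomorphism by~\eqref{eq:HLG}.

As graded $R_S$-modules, both $\KK$ and $C_L(G)$ have the form $R_S\otimes V$. The variables of $R_S$ thus form a regular sequence on both. We divide them out one at a time. At each step the five lemma, applied to the cohomology sequences of $0\to N\xrightarrow{\,t_j\,}N\to N/t_jN\to0$, shows that the map remains a quasi-isomorphism.
\end{proof}

\subsection{Naturality}

The Cartan model is not functorial for arbitrary homomorphisms of tori. We get around this by replacing a homomorphism with two projections.

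\begin{proposition}\label{prop:natural}
Let $\phi\colon(G,T)\to(G',T')$ be a map between pairs as above, and define $\Theta$ and $\Theta'$ by means of arbitrary choices. Then
\[
  \phi^*\,\Theta'=\Theta\,\Tor_{\phi^*}(1,\phi^*).
\]
In particular, $\Theta$ does not depend on the choices made.
\end{proposition}

\begin{proof}
Primes refer to the objects of Section~\ref{sec:iso} for~$(G',T')$. By (L1) there is an $a\in G'$ with $a\,\phi(S)\,a^{-1}\subset S'$. The map $g\mapsto a\,\phi(g)$ is equivariant with respect to
\[
  \psi\colon L\to L',\qquad\psi(s,t)=\bigl(a\,\phi(s)\,a^{-1},\phi(t)\bigr).
\]
Since conjugation by $a$ acts trivially on~$A'$, the maps $\phi^*$ and $\psi^*$ form a map of triples $(A',R_{S'},R_{T'})\to(A,R_S,R_T)$. Let $\alpha\colon\KK'\to\KK$ be as in~\eqref{eq:alpha}.

\smallskip
\emph{Step 1: An intermediate space.}
Let $L\times L'$ act on $Y=G\times L'$ by
\[
  (l,l')\cdot(g,h)=\bigl(l\cdot g,\;l'\,h\,\psi(l)^{-1}\bigr).
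\]
The maps
\[
  p\colon Y\to G,\quad(g,h)\mapsto g,\qquad\quad q\colon Y\to G',\quad(g,h)\mapsto h\cdot\bigl(a\,\phi(g)\bigr)
\]
are equivariant with respect to the projections onto $L$ and~$L'$. Since $p$ is the quotient map for the free action of~$L'$, we have $H^*_{L\times L'}(Y)=H_L^*(G)$. With $\sigma$ as in~(L2), the map $(g,h)\mapsto(\sigma(g),h^{-1})$ then shows that $Y$ is good.

\smallskip
\emph{Step 2: Its Koszul complex.}
Let $t'_1,\dots,t'_m$ be the variables of~$R'$, the first $k$ being those of~$R_{S'}$. Put $\delta_j=t_j'-\psi^*t'_j\in R\otimes R'$ and
\[
  \KK''=\KK(R\otimes R';r_1,\dots,r_n,\delta_1,\dots,\delta_m)\supset\KK,
\]
with additional exterior generators $z_j$ satisfying $dz_j=\delta_j$. There is a dga retraction $\rho\colon\KK''\to\KK$ that equals $\psi^*$ on $R'$ and kills the~$z_j$. Since $r'_i-\psi^*r'_i$ lies in the ideal generated by the~$\delta_j$, it equals $de_i$ for some $(R\otimes R')$-linear combination $e_i$ of the~$z_j$. We obtain a morphism of $R'$-dgas
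\[
  \kappa\colon\KK'\to\KK'',\qquad\kappa(x_i')=\alpha(x_i')+e_i,
\]
and it satisfies $\rho\,\kappa=\alpha$.

The factor $S'$ of $Y=G\times S'\times T'$ is the quotient of $S\times S'$ by the graph of~$\psi|_S$. Hence for $j\le k$ the element $\delta_j$ is the differential of some element of $C_{S\times S'}(S')$. For $j>k$ the same holds in $C_{T\times T'}(T')$. Let $v_j\in C_{L\times L'}(Y)$ be the pull-backs of these elements. By Proposition~\ref{prop:parity}, the elements $p^*u_i$ and $v_j$ define an h-morphism $f''\colon\KK''\to C_{L\times L'}(Y)$. We have
\begin{equation}\label{eq:compare}
  f''|_{\KK}=p^*f\qquad\text{and}\qquad f''\kappa\simeq q^*f',
\end{equation}
the former by construction and the latter by Lemma~\ref{lem:koszul}\,(ii), applied over~$R'$.

\smallskip
\emph{Step 3: Reduction.}
Set the variables of $R_S$ and $R_{S'}$ to zero, and indicate this by a bar. The torus $T\times T'$ acts freely on~$Y$ with quotient $G/T\times S'$. By Lemma~\ref{lem:free}, the map $\bar f''$ therefore induces an algebra map
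\[
  \Theta''\colon H^*(\bar\KK'')\to H^*(G/T\times S').
\]
In $\bar\KK''$ we have $dz_j=0$ for $j\le k$, while the $dz_j$ with $j>k$ are polynomial generators of $R_T\otimes R_{T'}$ over~$R_T$. Thus
\[
  H^*(\bar\KK'')=H^*(\bar\KK)\otimes\textstyle\bigwedge(z_1,\dots,z_k).
\]
We write $p$ and $q$ also for the induced maps from $G/T\times S'$ to $G/T$ and~$G'/T'$. By~\eqref{eq:compare}, the map $\Theta''$ restricts to $p^*\Theta$ on $H^*(\bar\KK)$, and $\Theta''H^*(\bar\kappa)=q^*\Theta'$.

Let $\iota\colon G/T\to G/T\times S'$ be the inclusion at $1\in S'$. We claim that
\[
  \iota^*\,\Theta''=\Theta\,H^*(\bar\rho).
\]
Both sides are algebra maps, and both restrict to $\Theta$ on $H^*(\bar\KK)$. For $j\le k$ the class $\Theta''[z_j]$ is pulled back from $H^1(S')$ by our choice of~$v_j$, so that both sides kill~$[z_j]$. This proves the claim.

Finally, $q\,\iota$ is the map $gT\mapsto a\,\phi(g)\,T'$. It is homotopic to the map induced by $\phi$ because $G'$ is connected. Hence
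\[
  \phi^*\Theta'=\iota^*q^*\Theta'=\iota^*\Theta''H^*(\bar\kappa)=\Theta\,H^*(\bar\rho\,\bar\kappa)=\Theta\,H^*(\bar\alpha),
\]
and $H^*(\bar\alpha)=\Tor_{\phi^*}(1,\phi^*)$ by Section~\ref{sec:koszul}.
\end{proof}

\section{Homogeneous spaces}

Let $(G,K)$ be as in Theorem~\ref{thm:main}, and write $A=H^*(BG)$ and $B=H^*(BK)$. Choose a maximal torus $T\subset K$. The Weyl group $W$ of $K$ acts $B$-linearly on $R_T=H^*(BT)$. The next lemma does not require the order of $W$ to be invertible in~$\kk$.

\begin{lemma}\label{lem:weyl}
For any graded $B$-module $N$, the map $N\to R_T\otimes_BN$, $x\mapsto1\otimes x$, is an isomorphism onto the $W$-invariants.
\end{lemma}

\begin{proof}
Let $F_k\subset R_T$ be the $B$-submodule generated by the elements of degree at most~$2k$. By Lemma~\ref{lem:LH} this is a finite $W$-stable filtration by direct summands over~$B$, with $F_0=B$ and $F_k/F_{k-1}\cong H^{2k}(K/T)\otimes B$ equivariantly. Hence $R_T\otimes_BN$ has a finite $W$-stable filtration that starts with $N$ and has the subquotients
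\[
  H^{2k}(K/T)\otimes N=\Hom_{\Z}\bigl(H_{2k}(K/T;\Z),N\bigr),\qquad k>0.
\]
It suffices to show that these contain no non-zero invariants. For each $w\ne1$ there is a simple reflection $s$ with $\ell(ws)<\ell(w)$. By~(L3), an invariant homomorphism $h$ satisfies $h[X_w]=-h[X_w]$. So it vanishes on all Schubert classes of positive degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conjugation by an element of $N_K(T)$ is a map of pairs $(G,T)\to(G,T)$. This defines actions of $W$ on $\Tor_A(\kk,R_T)$ and on $H^*(G/T)$. By Propositions~\ref{prop:iso} and~\ref{prop:natural}, the map $\Theta_{G,T}$ is a $W$-equivariant isomorphism between these two algebras.

We have $\KK_A(\kk,R_T)=R_T\otimes_B\KK_A(\kk,B)$, and $R_T$ is free over~$B$. Together with Lemma~\ref{lem:LH} for the $K$-space~$G$, this gives
\[
  \Tor_A(\kk,R_T)=R_T\otimes_B\Tor_A(\kk,B),\qquad H^*(G/T)=R_T\otimes_BH^*(G/K).
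\]
Since $K$ is connected, conjugation by its elements acts trivially on $A$, $B$ and $H^*(G/K)$. In both cases $W$ therefore acts on the factor $R_T$ only. By Lemma~\ref{lem:weyl}, the canonical algebra maps identify $\Tor_A(\kk,B)$ and $H^*(G/K)$ with the respective $W$-invariants. Thus $\Theta_{G,T}$ restricts to an isomorphism of graded algebras
\[
  \Theta_{G,K}\colon\Tor_A(\kk,B)\to H^*(G/K).
\]

Now let $\phi\colon(G,K)\to(G',K')$ be a map of pairs, and let $T'$ be the maximal torus chosen for~$K'$. Composing $\phi$ with conjugation by an element of $K'$ changes none of the induced maps in cohomology. By (L1) we may therefore assume $\phi(T)\subset T'$. The identity
\[
  \phi^*\,\Theta_{G',K'}=\Theta_{G,K}\,\Tor_{\phi^*}(1,\phi^*)
\]
can be checked after composing with the injection $H^*(G/K)\to H^*(G/T)$, where it follows from Proposition~\ref{prop:natural}. The case $\phi=1$ shows that $\Theta_{G,K}$ does not depend on~$T$.
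\end{proof}

\begin{remark}
As in \cite[Sec.~12]{Franz}, the connected Lie groups $G$ and $K$ need not be compact. By the Cartan--Iwasawa--Malcev theorem, every compact subgroup of a connected Lie group lies in a maximal compact one, and the latter are all conjugate and are deformation retracts. Take maximal tori and Weyl groups to be those of maximal compact subgroups. Then (L1), (L3) and Lemma~\ref{lem:LH} remain valid. Fact~(L2) was used only to obtain the conclusion of Proposition~\ref{prop:parity} for the spaces $G$ and $Y=G\times L'$. This conclusion can be tested after restricting to a stable subspace whose inclusion is a homotopy equivalence. If $G_c\supset S$ is a maximal compact subgroup, then $G_c$ and $G_c\times L'$ are such subspaces, and they are good.
\end{remark}

\begin{remark}
The hypothesis $1/2\in\kk$ cannot be dropped, as Baum's example $U(2)/U(1)$ with $\kk=\Z/2$ shows, see~\cite[Sec.~12]{Franz}. Our argument uses a maximal torus of~$G$. It therefore does not cover the extensions beyond Lie groups that are remarked upon there.
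\end{remark}

\end{document}
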